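\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\el}{\tfrac{11}{2}}
\newcommand{\hf}{\tfrac12}

\title{Note on the Largest Irreducible Triangulations of a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an irreducible triangulation of a closed surface of Euler genus
$g\ge2$ has at most $\lfloor 11g/2\rfloor$ vertices. The best previous bound,
due to Joret and Wood, was $13g-4$. A construction of Sulanke attains the new
bound on every nonorientable surface with $g\ge 2$.
\end{abstract}

\section{Introduction}

A {\em triangulation\/} of a closed surface is a simplicial complex
homeomorphic to that surface; its triangles are called {\em faces}. A
{\em missing triangle\/} is a 3-cycle that does not bound a face. Except in the
tetrahedron, an edge can be contracted to give another triangulation of the
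surface exactly when it lies in no missing triangle. A triangulation in which
no edge can be contracted is {\em irreducible}. The {\em Euler genus\/} of a
surface is $g=2-\chi$.

Sulanke~\cite{S1}, completing work of Lawrencenko and Negami~\cite{LN}, showed
that the Klein bottle has 29 irreducible triangulations, the largest having 11
vertices. He later generated the lists for all surfaces with $g\le4$ by
computer~\cite{S2}. For a general surface the list is finite~\cite{BE}. Nakamoto
and Ota~\cite{NO} bounded the number of vertices by $171g-72$, and Joret and
Wood~\cite{JW} by $13g-4$, which is the bound quoted in the recent
paper~\cite{DFM}. In the other direction, Sulanke~\cite{S3} built nonorientable
examples with $\lfloor 11g/2\rfloor$ vertices. We show that these examples are
as large as possible.

\begin{thm}\label{main}
An irreducible triangulation of a closed surface of Euler genus $g\ge2$ has at
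most $\lfloor 11g/2\rfloor$ vertices. For every $g\ge2$ this number is attained
on the nonorientable surface of Euler genus $g$.
\end{thm}

The induction needs a wider class of complexes. A {\em pinched triangulation\/}
is obtained from a triangulation of a connected closed surface by identifying
$s\ge1$ vertices, provided the result is a simplicial complex in which no edges
have been identified. If $s\ge2$ the resulting vertex is {\em singular\/}, and
its link consists of $s$ disjoint cycles. We still write $g=2-\chi$. Thus
$g\ge s-1$, and a pinched triangulation with $n$ vertices has $3n+3g-6$ edges.

A {\em cover\/} consists of some faces, called {\em holes}, and some edges,
called {\em marks}, such that
\begin{itemize}
\item[(C1)] every edge lies in a missing triangle, lies on a hole, or is marked;
\item[(C2)] for each cycle of length 3 in the link of a singular vertex, one of
the three corresponding faces is a hole.
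\end{itemize}
A hole has {\em weight\/} $3/2$ and a mark has weight $1$.

\begin{lem}\label{gen}
Let a pinched triangulation with $n$ vertices have a cover of total weight
$\omega$. If the cover contains a hole, or if $g\ge2$, then
$n\le\el g+\omega$.
\end{lem}

The upper bound in Theorem~\ref{main} is the case of the empty cover. Lowering
the genus along a nonseparating 3-cycle is the method of~\cite{LN,S2}, and holes
come from the construction in~\cite{S3}. Cutting along the cycle destroys the
missing triangles that cross it. We instead delete the cycle, with some further
vertices, and cone off the blocks that remain. Most missing triangles then
survive through the cone vertex.

Section~\ref{examples} recalls the examples. Sections~\ref{choice}
and~\ref{blocks} choose the cycle and decompose the rest of the triangulation.
Section~\ref{caps} applies the induction to the blocks, and
Section~\ref{count} completes the proof of Lemma~\ref{gen}. No computer
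enumeration is used.

\section{Triangulations Attaining the Bound}\label{examples}

This construction is Sulanke's~\cite{S3}. There are three kinds of pieces: the
7-vertex irreducible triangulation of the projective plane~\cite{B} with one
hole; the octahedron with four holes, no two sharing an edge; and the
tetrahedron with three holes. Each satisfies (C1) without marks. Deleting a hole
from each of two pieces and identifying the boundaries preserves this property,
because the seam is a missing triangle.

Join $g$ projective planes as the leaves of a tree, using up all holes. For the
inner nodes take $(g-2)/2$ octahedra if $g$ is even, and $(g-3)/2$ octahedra and
one tetrahedron if $g$ is odd. The result is irreducible and nonorientable of
Euler genus $g$. Starting from one triangle, the three kinds of pieces add 4, 3
and 1 vertices respectively. The total is $\lfloor 11g/2\rfloor$.

\section{Choice of a Missing Triangle}\label{choice}

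From now on $T$ is a counterexample to Lemma~\ref{gen}, with $g$ least and then
$n$ least. We write $T[A]$ for the subcomplex induced by a vertex set $A$. For a
set $F$ of faces, $\partial F$ is the set of edges lying in exactly one face of
$F$. It has even degree at every vertex. It is empty only if $F$ is empty or
contains all faces.

First, $T$ has a missing triangle. Otherwise, with $b$ holes and $m$ marks,
$3n+3g-6\le 3b+m$. If $g\ge1$ this gives $n\le\omega+1$. If $g=0$ and $n\ge6$,
then $3b+m\ge12$ and $n\le(3b+m)/3+2\le(3b+m)/2\le\omega$. The 5-vertex sphere
has a missing triangle, and every cover of the tetrahedron has weight at least
$4$.

\begin{lem}\label{split}
There is no missing triangle $D$ together with a partition $(F_1,F_2)$ of the
faces such that $\partial F_1=D$ and, for every missing triangle, some $F_i$
contains a face on each of its three edges.
\end{lem}

\begin{proof}
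Suppose there is. Adding $D$ to $F_i$ as a face gives a pinched triangulation
$T_i$. Indeed, the faces of $F_i$ are connected across edges, since each
connected class must have boundary $D$. Keep the holes and marks lying in $T_i$,
omit marks on $D$, and make $D$ a hole. This gives covers of total weight at
most $\omega+3$.

The two complexes share the three vertices of $D$ and $\delta\le1$ other
vertices, since any other common vertex is singular. Hence $n=n_1+n_2-3-\delta$
and $g=g_1+g_2+\delta$. Each $T_i$ has smaller genus than $T$, or equal genus and
fewer vertices. So $n\le n_1+n_2-3\le\el g+\omega$, a contradiction.
\end{proof}

Taking for $F_1$ the three faces at a vertex shows that $T$ has no vertex of
degree 3. With (C2) this gives the following fact.
\begin{itemize}
\item[(H)] If the link of a vertex contains a cycle of length 3, then one of the
three corresponding faces is a hole.
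\end{itemize}

We now fix a missing triangle $C$ that is not of the form $\partial F$. If $T$
has no singular vertex, any missing triangle will do. For if $C=\partial F$,
then each vertex off $C$ has all or none of its faces in $F$, and this
contradicts Lemma~\ref{split}.

If $x$ is singular, we take $C=xyz$ with $y$ and $z$ on different cycles of the
link of $x$. Such a triangle exists. Otherwise undoing the identification at $x$
would preserve all missing triangles and lower $g$, and after adding one hole we
would get $n\le\el(g-1)+\omega+\frac32$. This $C$ is not of the form
$\partial F$, because $\partial F$ contains an even number of edges from $x$ to
each cycle of its link.

\section{Decomposition into Blocks}\label{blocks}

For a connected vertex set $K$ put $\beta(K)=1-\chi(T[K])$, and let $\ell(K)$ be
the number of faces with exactly one vertex in $K$. For $X\supseteq V(C)$ put
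\[
\Psi(X)=|X|+\sum_K\bigl(\el\beta(K)+\ell(K)-2\bigr),
\]
where $K$ runs over the vertex sets of the components of $T-X$.

Start with $X=V(C)$. The faces meeting a component $K$ have boundary contained
in $C$, and so have empty boundary. Hence there is just one component, and
$\ell(K)=6$. The edges meeting both $X$ and $K$ are as numerous as the faces
meeting both. Therefore $\chi(T[K])=\chi(T)$, so $\beta(K)=g-1$ and
$\Psi(X)=\el g+\frac32$.

Suppose that the link of $v\in K$ meets $T[K]$ in $a\ge2$ disjoint arcs
(possibly single vertices), and that $K-v$ has $j<a$ components. Then move $v$
into $X$. The sum of the $\beta$'s falls by $a-j$, the sum of the $\ell$'s rises
by at most $2a$, and there are $j-1$ more components. So $\Psi$ changes by at
most
\[
1-\el(a-j)+2a-2(j-1)=3-\tfrac72(a-j)\le-\hf .
\]
Repeat this as long as possible, and let $X$ denote the final set. It contains
the singular vertex, if there is one, and each of its vertices has at least two
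neighbors in $X$. Also $T-X$ is nonempty and $\sum_K\beta(K)\le g-1$.

Let $\omega(K)$ be the weight of the holes and marks meeting $K$, and put
\[
S(K)=\el\beta(K)+\omega(K)+\ell(K)-1-|K| .
\]
Then $n\le\Psi(X)+\omega-\sum_K(S(K)-1)$. So the next lemma shows that $T$ is
not a counterexample. (If $g=1$, the cover contains a hole and
$\el g+\omega\ge7$.)

\begin{lem}\label{goal}
If $X\ne V(C)$, then $S(K)\ge2$ for every component $K$. If $X=V(C)$, then either
$S(K)\ge5/2$, or $g=1$ and $n\le7$.
\end{lem}

If $K$ is a single vertex, then $|X|\ge\ell(K)\ge4$ and $S(K)\ge2$. So fix a
component $K$ with $|K|\ge2$, and consider the blocks of its graph. As no vertex
can be moved, different arcs in the link of $v\in K$ lie in different blocks.
Hence each block $B$ is either an edge or is 2-connected, and in the second case
$T[B]$ is a connected surface with nonempty boundary. The numbers
$\beta(B)\ge0$ sum to $\beta(K)$, so $\beta(B)<g$.

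Let $d(v)$ be the number of neighbors of $v$ in $X$. Call $v\in K$ a
{\em corner\/} if $d(v)\ge2$. A corner is {\em plain\/} if $d(v)=2$ and $v$ is
not a cut vertex of $K$; it then forms a face with its two neighbors in $X$. All
other corners are {\em special}. Cut vertices are special, and so are both ends
of a block that is an edge, since $T$ has no vertex of degree 3. A
{\em joint\/} is a cut vertex with $d(v)=2$. It lies in exactly two blocks.

A boundary edge of a 2-connected block lies in one face whose third vertex is in
$X$. That vertex is the {\em color\/} of the edge. Along a boundary cycle the
color changes exactly at the corners, so a cycle with a corner has at least two.
A boundary cycle without corners is a whole cycle in the link of its color. This
color has a neighbor in $X$, so it is the singular vertex. Every 2-connected
block has a corner. Otherwise the faces meeting it would have empty boundary,
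although none of them contains an edge of $C$.

We distribute the holes and marks that meet $K$ as follows. One with at least
two vertices in $K$ is {\em assigned\/} to the block containing those vertices.
One with a single vertex $v$ in $K$ is {\em spare\/} if $v$ is special, and is
otherwise assigned to the block containing $v$. Let $\omega(B)$ be the weight
assigned to $B$, and let $\sigma$ be the spare weight. Let $B$ have $k=k(B)$
corners, of which $t=t(B)$ are special, and put
\[
Z(B)=\el\beta(B)+\omega(B)+k+t-1-|B| .
\]
For an edge this is $1+\omega(B)$.

Suppose $K$ has $N$ blocks and $c$ corners, of which $c'$ are special. Then
\[
\sum_B|B|=|K|+N-1,\qquad \sum_Bk(B)=c+N-1,\qquad \sum_Bt(B)=c'+N-1 .
\]
A corner $v$ belonging to $j$ blocks lies in $d(v)-j$ faces with two vertices in
$X$. Hence the sum of $d(v)$ over the corners is $\ell(K)+c+N-1$. Substitution
gives
\begin{equation}\label{identity}
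S(K)=1+\sum_B\bigl(Z(B)-1\bigr)+\sum_{v\ \rm special}\bigl(d(v)-3\bigr)+\sigma .
\end{equation}

\section{Capping the Blocks}\label{caps}

Let $B$ be 2-connected. Coning the whole boundary of $T[B]$ from one new vertex
$o$ gives a pinched triangulation $\hat B$ with $|B|+1$ vertices and genus
$\beta(B)$. The edges at $o$ are {\em spokes}. A {\em chord\/} is an interior
edge of $T[B]$ with both ends on the boundary. The spokes at its ends lie in a
missing triangle.

The complex $\hat B$ inherits the holes and marks assigned to $B$, with $o$
replacing the vertex of $X$ if there is one. A hole with two vertices in $X$ and
a plain corner $v$ may be replaced by either face on the spoke $ov$. We restrict
this choice in one situation. Call two plain corners $v,v'$ {\em twins\/} if
$vv'$ is a boundary edge, of color $p$ say, and they have the same neighbors
$p,q$ in $X$. By (H), one of $pvv'$, $pvq$, $pv'q$ is then a hole, and we carry
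it to $ovv'$.

A {\em tie\/} is a boundary edge whose ends have two common neighbors in $X$ and
are not both plain. A corner is {\em needy\/} if it is special or lies on two
ties.

\begin{lem}\label{exposed}
With the inherited holes and marks, every edge of $\hat B$ that violates
{\rm(C1)} is a tie or the spoke at a needy corner.
\end{lem}

\begin{proof}
A missing triangle of $T$ inside $B$ stays missing. A missing triangle $xvv'$,
with $x\in X$ and $v,v'\in B$, gives the missing triangle $ovv'$ unless $vv'$ is
a boundary edge. In that case its color differs from $x$, so $vv'$ is a tie or
joins twins. This settles the edges of $T[B]$.

Suppose the spoke $ov$ violates (C1) and $v$ is not special. Then each edge $vx$
with $x\in X$ lies in a missing triangle $vxv'$ of $T$. Here $v'\in B$, because
$v$ is not a cut vertex and forms a face with any two of its neighbors in $X$.
So $vv'$ is a tie whose color is not $x$. Thus $d(v)=2$, and the two choices of
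$x$ give two ties at $v$.
\end{proof}

If additional weight $\gamma$ completes a cover of $\hat B$ containing a hole,
then the minimality of $T$ gives
$|B|+1\le\el\beta(B)+\omega(B)+\gamma$, that is,
\[
Z(B)\ge k+t-\gamma .
\]
A boundary cycle without corners needs nothing, since (H) supplies any hole
required by (C2). We treat each other boundary cycle $\Gamma$ separately. We
always use a hole, and it is at $o$ whenever (C2) requires this. The
{\em value\/} of $\Gamma$, or of a part of $\Gamma$, is its number of corners,
plus its number of special corners, minus the weight spent on it. So $Z(B)$ is
at least the sum of the values. To {\em upgrade\/} a mark on a boundary edge or
spoke is to replace it by a hole at $o$ containing that edge, at an extra cost
of $\hf$.

A {\em chain\/} is a component of the graph formed by the corners and ties. It
is {\em open\/} if it is a path, and {\em closed\/} if it is all of $\Gamma$.

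\medskip\noindent{\em Single corners.}
We mark the spoke if the corner is special. In either case the value is $1$. If
all chains on $\Gamma$ are single corners, a hole costs a further $\hf$ if one
of them is special, and $\frac32$ otherwise. In the latter case there are at
least three corners. For if there were two, with colors $p$ and $q$, then each
of $p,q$ would have a link cycle with only one vertex in $X$. One of $p,q$ is
not singular, and it would have only one neighbor in $X$.

\medskip\noindent{\em Longer open chains.}
Let the chain have $j\ge2$ corners, of which $t'$ are special and $j'$ are
needy. The needy corners form a path with special ends and no two plain corners
adjacent, so $\lceil j'/2\rceil\le t'$. Mark the $j-1$ ties, and upgrade
$\lceil j'/2\rceil$ of them so as to cover the needy spokes. The value is
\[
t'+1-\hf\lceil j'/2\rceil\ \ge\ 1+\hf t' .
\]
This is at least $5/2$ unless $t'=1$, or $t'=2$ and $j'=3$.

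\medskip\noindent{\em Closed chains.}
If the length is $j$, then $t'\ge\lceil j/2\rceil\ge2$ corners are special. The
same method costs $j+\hf\lceil j/2\rceil$, so the value is at least $t'/2$. For
short cycles we need to do better. We allow $\hat B$ to be modified without
changing its genus, and count the deletion of a vertex as cost 1.

\begin{lem}\label{short}
The edges and spokes of a boundary cycle $\Gamma$ of length $j\le6$ can be dealt
with at cost at most $j+1$. The cost is at most $5/2$ if $j=3$ and $B$ is not a
single face, and at most $9/2$ if $j=4$ and $T[B]$ is not a disk.
\end{lem}

\begin{proof}
For $j=3$ the method above costs 4. If $\Gamma$ is not a face, it is a missing
triangle, and one hole and one mark cover the spokes.

Let $j\ge4$. If every vertex of $\Gamma$ is on a chord, mark the $j$ edges and
upgrade one. Otherwise take a vertex $v$ on no chord, with neighbors $v^-,v^+$
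on $\Gamma$. No missing triangle contains $ov$. There are three cases.

If $v^-v^+$ is not an edge, flip $ov$ to $v^-v^+$ and make $v^-vv^+$ a hole.
Mark the other $j-2$ edges of $\Gamma$ and upgrade $\lceil(j-1)/2\rceil$ of them.
The cost is $9/2$, $11/2$, $7$ for $j=4,5,6$.

If $v^-vv^+$ is a missing triangle, then $vv^\pm$ and $ov^\pm$ need nothing.
Mark $ov$ and the other $j-2$ edges of $\Gamma$, and upgrade
$\lceil(j-3)/2\rceil$ of the latter. The cost is at most $j$.

If $v^-vv^+$ is a face, then $v$ has degree 3 in $\hat B$. Replace its three
faces by $ov^-v^+$ and use induction on $j$. Only edges and spokes of the new
boundary cycle can lose their missing triangle or hole.
\end{proof}

So a closed chain has value at least $2$ if $t'\ge3$, and at least $1$ if
$t'=2$. In all cases, a boundary cycle with corners has value at least $1$, and
at least $3/2$ if $T[B]$ is not a disk.

\begin{lem}\label{types}
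Let $B$ be 2-connected with $Z(B)<5/2$. Then its corners lie on one boundary
cycle $\Gamma$, and one of the following holds.
\begin{itemize}
\item[\rm(a)] $k=3$, $t=0$, and $Z(B)\ge3/2$.
\item[\rm(b)] $k=t=2$ and $Z(B)\ge2$.
\item[\rm(c)] $t=2$, the corners form one open chain, some plain corner is tied
to both special corners, and $Z(B)\ge2$.
\item[\rm(d)] $\Gamma$ is a closed chain and $Z(B)\ge1$. If $k=3$, then $B$ is a
face. If $Z(B)<2$, then $t=2$ and $k\le4$.
\end{itemize}
\end{lem}

\begin{proof}
Two boundary cycles with corners give $Z(B)\ge3$. Two chains, one of which is
not a single corner, give $Z(B)\ge5/2$. If all chains are single corners, then
$Z(B)\ge k-\hf$ for $t\ge1$, and $Z(B)\ge k-\frac32$ for $t=0$. Together with the
values for a single chain, this leaves two situations: $k=2$ with $t\ge1$, and
one open chain $vuv'$ in which only $u$ is special.

Suppose $k=2$. Let $u,u'$ be the corners and $p,q$ the colors on $\Gamma$, with
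$q$ not singular. We use a different cap. Cone the boundary edges of color $q$
from $q$, cone all other boundary edges from $o$, and add the faces $oqu$ and
$oqu'$. The result has $|B|+2$ vertices and genus $\beta(B)$. Carry over the
assigned holes and marks, replacing each vertex of $X$ other than $q$ by $o$.
Make $oqv$ a hole for each special corner $v$.

Each edge not on a new hole is the image of an edge of $T$ that lies in $B$ or
joins a nonspecial vertex of $B$ to $X$. A missing triangle through such an edge
has at most one vertex in $X$, and its other vertices are in $B$. Its image is
missing, unless it is $xuu'$ with $x\notin\{p,q\}$ and $uu'$ a boundary edge of
color $p$. In that case both corners are special, $ou$ and $ou'$ are on holes,
and $quu'$ is missing. So we have a cover. Hence
$|B|+2\le\el\beta(B)+\omega(B)+\frac32t$, which gives $Z(B)\ge3-t/2$. Thus $t=2$
and (b) holds.

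Now consider the chain $vuv'$. The three colors on $\Gamma$ are distinct, so we
may assume that the color $p$ of $uv$ is not singular. The only neighbors of $p$
in $B$ are then $u$ and $v$, and $pv$ lies in no missing triangle. Therefore
$ov$ inherits a mark, or $ouv$ can be taken as an inherited hole. Use the hole
$ouv$ and a mark on $uv'$, and discard any mark on $ov$. The net cost is at most
$3/2$, so $Z(B)\ge5/2$, a contradiction.
\end{proof}

\begin{lem}\label{square}
In case {\rm(d)} with $k=4$ and $t=2$, the special corners have at least three
common neighbors in $X$.
\end{lem}

\begin{proof}
Write $\Gamma=uvu'v'$ with $u,u'$ special. Since its edges are ties, each color
on $\Gamma$ is adjacent to both $u$ and $u'$. Suppose these have only two common
neighbors $p,q$ in $X$. Then the colors alternate, and the faces on $pq$ are
$pqv$ and $pqv'$.

Delete from $T$ the vertices of $B$ other than $u,u'$, and the edge $uu'$ if it
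is present. Add the faces $pqu$ and $pqu'$. The result is a pinched
triangulation $T'$ with $n-|B|+2$ vertices. Counting simplices gives
$\chi(T)-\chi(T')=\chi(T[B])-2$, so $T'$ has genus $g-\beta(B)-1$.

Keep the holes and marks not assigned to $B$, and make the two new faces holes.
An edge of $T'$ that has lost its hole or missing triangle lies on a new hole,
with one possible exception. This is an edge from a singular vertex
$x\notin\{p,q\}$ to $u$ or $u'$, whose missing triangle had its third vertex on
another boundary cycle of $B$. At most one of $u,u'$ is adjacent to $x$. So we
get a cover by adding $\varepsilon\le1$ marks, and $\varepsilon=0$ if $T[B]$ is a
disk. In particular $Z(B)\ge1+\varepsilon/2$ by Lemma~\ref{short}. Since
$|B|=\el\beta(B)+\omega(B)+5-Z(B)$, we obtain
\begin{align*}
n&\le\el\bigl(g-\beta(B)-1\bigr)+\omega-\omega(B)+3+\varepsilon+|B|-2\\
 &=\el g+\omega+\hf+\varepsilon-Z(B)\ \le\ \el g+\omega ,
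\end{align*}
a contradiction.
\end{proof}

Every block therefore has $Z(B)\ge1$. We also have the following.
\begin{itemize}
\item[($*$)] If $Z(B)<2$ and $B$ is not of type (a), then $B$ has two special
corners. They have at least three common neighbors in $X$, and these include the
neighbors in $X$ of all plain corners of $B$.
\end{itemize}
For an edge this holds because $\omega(B)=0$, so that the edge lies in a missing
triangle. For a face, all three colors are adjacent to both special corners. The
remaining case is Lemma~\ref{square}.

In particular, a block containing a joint has $Z(B)\ge2$. Root the block tree at
any block $B_0$. In (\ref{identity}), the term $-1$ of each joint is compensated
by the term of its child block. Hence, for every block $B_0$,
\begin{equation}\label{any}
S(K)\ \ge\ Z(B_0)+\sigma+\sum_{v\in K,\ d(v)\ge3}\bigl(d(v)-3\bigr).
\end{equation}

\section{Completion of the Proof}\label{count}

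It remains to prove Lemma~\ref{goal}.

\subsection*{The case $X\ne V(C)$}

Suppose $S(K)<2$. By (\ref{any}) and ($*$), every block has $Z(B)<2$ and every
special corner has $d(v)=3$. Blocks meet in special corners. So by ($*$) there
is one set $D$ of three vertices containing the neighbors in $X$ of all corners
of $K$. (In type (a) the block is all of $K$, and $D$ consists of the three
colors on $\Gamma$.)

Let $F$ be the set of faces meeting $K$. An edge of $T[X]$ lying in a face of
$F$ has both ends in $D$. Hence $\partial F$ is empty or is the 3-cycle on $D$.
If it is empty, or if $D$ is a face, then every face of $T$ is in $F$ or equals
$D$. All edges of $T[X]$ then lie in $D$. This is impossible, as $|X|\ge4$ and
$T[X]$ has no isolated vertex.

So $D=\partial F$ is a missing triangle. A missing triangle that meets $K$ has
each edge in a face of $F$, because an edge of it inside $X$ is an edge of $D$.
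A missing triangle that avoids $K$ has each edge in a face outside $F$. This
contradicts Lemma~\ref{split}.

\subsection*{The case $X=V(C)$}

Here $\beta(K)=g-1$, exactly six faces have two vertices in $X$, and $d(v)\le3$
for all $v$. Suppose $S(K)<5/2$. By (\ref{any}), Lemma~\ref{types} applies to
every 2-connected block.

A corner $u$ that is not a cut vertex lies in $d(u)-1$ of the six faces. If it
is special, its neighbors in $X$ form a path $pmq$ in its link. We call $m$ the
{\em middle\/} of $u$.

A block $B$ of type (b) contains no such corner $u$. For if $um$ is marked or on
a hole, then $\sigma\ge1$ and $S(K)\ge3$. Otherwise $um$ lies in a missing
triangle $umv$ with $v\in B$, and $uv$ is a chord or a tie. One hole then
completes the cover of $\hat B$, giving $Z(B)\ge5/2$.

\medskip\noindent{\em Suppose $K$ has a cut vertex.}
For an end-block, let $\lambda$ count those of the six faces that contain one of
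its vertices other than the cut vertex. If the end-block is an edge, then
$\lambda=2$. If it is 2-connected, then $\lambda\ge3$, since otherwise it would
have $t=1$ or be of the type (b) just excluded.

If no end-block is an edge, there are exactly two end-blocks, each with
$\lambda=3$, and they account for all six faces. The cut vertex of either one is
then a joint. That block has $k=3$ and $t=2$, and is of type (c) or (d). But in
these types both special corners are adjacent to all three colors, a
contradiction.

So some end-block is an edge $uv$, where $u$ is the cut vertex and the link of
$v$ is the cycle $upmq$. If $u$ is a joint, then neither $uv$ nor $vm$ lies in a
missing triangle. The edge then has $Z\ge2$, and $\sigma\ge1$, so $S(K)\ge3$.
If $d(u)=3$ and $u$ lies in only two blocks, then $m$ is next to $p$ or $q$ in
the link of $u$, say to $q$. Now $umv$ is a cycle in the link of $q$. The hole
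given by (H) is spare or is assigned to $uv$, so $S(K)\ge5/2$.

Hence $u$ lies in three blocks. It follows that $K$ has exactly three
end-blocks, all with $\lambda=2$, and so all edges. The cut vertex of each lies
in three blocks, so it is $u$ in each case. Thus $K$ is a star on four vertices,
$n=7$ and $g=1$.

\medskip\noindent{\em Suppose $K$ has no cut vertex.}
Then $K$ is a single 2-connected block $B$ with $k+t=6$, of type (c) or (d). If
$k=t=3$, then $B$ is a face, $n=6$ and $g=1$. Otherwise $k=4$ and $t=2$, and the
special corners $u,u'$ alternate on $\Gamma$ with the plain corners $v,v'$.
Three of the four paths between consecutive corners are ties if the chain is
open, and all four are if it is closed.

First let $u$ and $u'$ have the same middle $m$. The link of $m$ contains the
cycle $puqu'$, which passes through both other vertices of $C$. By the choice of
$C$, the vertex $m$ is not singular, so this cycle is its whole link. If $uu'$
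is not an edge, then neither $mu$ nor $mu'$ lies in a missing triangle, so
$\sigma\ge2$ and $S(K)\ge3$. Hence $uu'$ is a chord, and the spokes $ou$, $ou'$
need nothing.

If the chain is open, three marks and one upgrade suffice, and $Z(B)\ge5/2$. Let
it be closed. If $uvu'$ is a missing triangle, a mark on $ov$ deals with $uv$,
$vu'$ and $ov$. If $uvu'$ is a face, we also make it a hole. The same applies to
$v'$. Unless both triangles are faces, the cost is at most $7/2$, including an
upgrade if no hole has been used, and again $Z(B)\ge5/2$. If both are faces,
then $|K|=4$, $n=7$ and $g=1$.

Finally let $u$ and $u'$ have different middles $m$ and $m'$, and let $x$ be the
third vertex of $C$. The two remaining faces on edges of $C$ may be named $xmv$
and $xm'v'$. The colors at $u$ are $x,m'$ and those at $u'$ are $x,m$. So the
paths of $\Gamma$ from $u$ to $v$ and from $u'$ to $v'$ have color $x$. Marking
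all ties and upgrading two gives $Z(B)\ge2$ for an open chain, and $Z(B)\ge1$ for
a closed one.

If $uv$ is a tie, then $muv$ is a cycle in the link of $x$. The hole given by
(H) is either spare or can be inherited as $ouv$. In the second case the mark or
hole that we placed on $uv$ is superfluous. Either way the bound (\ref{any})
rises by at least 1. The same holds for $u'v'$. At least one of these two paths
is a tie for an open chain, and both are for a closed chain. So $S(K)\ge3$, a
contradiction.

This proves Lemma~\ref{goal}, and with it Lemma~\ref{gen} and
Theorem~\ref{main}. \qed

\section{Remarks}

First, for $g=2,3,4$ Theorem~\ref{main} gives the maxima 11, 16 and 22. These
agree with the Klein bottle list in~\cite{S1} and the computer lists reported
in~\cite{S3}. The first value beyond those lists is 27, for $g=5$. The 7-vertex
projective plane shows that the hypothesis $g\ge2$ is needed.

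Second, marking all contractible edges in Lemma~\ref{gen} shows that every
$n$-vertex triangulation of a surface of Euler genus $g\ge2$ has at least
$n-11g/2$ contractible edges.

Third, we have not determined the maximum for orientable surfaces. With $h\ge2$
handles, Theorem~\ref{main} lowers the upper bound from $26h-4$ to $11h$, while
the examples of~\cite{S3} have $\lfloor 17h/2\rfloor$ vertices. Each move in
Section~\ref{blocks} may be charged five vertices for one unit of Euler genus,
so reaching $17h/2$ by this method would require a finer count.

\end{document}
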